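\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Pf}{Pf}

\title[Transition probability of ASEP in half-space]
{A Short Proof of the Transition Probability Formula for ASEP in Half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

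\begin{document}

\begin{abstract}
De Gier, Mead, Remenik and Wheeler found a multiple contour integral for the
transition probability of the asymmetric simple exclusion process on the
half-line, with injection at the boundary and arbitrary finite initial data. We
give a short, self-contained proof of their formula. The main observation is that
the contours can be moved across the poles $w_iw_j=1$ of the integrand without
changing the integral. This one fact gives the exclusion rule in the forward
equation, and it reduces the initial condition to its full-space version, which we
also prove.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Bethe ansatz formulas for the transition probability of the asymmetric simple
exclusion process (ASEP) on $\mathbb Z$ go back to Sch\"utz \cite{Sch97} and to
Tracy and Widom \cite{TW08}. The latter authors also treated the half-line with a
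closed boundary \cite{TW13}. When particles are injected at the boundary, a formula
for empty initial data was obtained from the six-vertex model in \cite{GdGMW25}. De
Gier, Mead, Remenik and Wheeler \cite{dGMRW25} extended it to all finite initial
configurations, and derived from it their Pfaffian and Fredholm Pfaffian formulas
for the totally asymmetric process (TASEP). More recently, Garbali, Gazi, de Gier,
Mead and Wheeler \cite{GGdGMW26} proved a different integral formula, which applies
when the initial and final numbers of particles agree.

The proof in \cite{dGMRW25} has two parts. The first shows that a sum $\F_y$ over
signed permutations is an eigenfunction of the generator. It uses a symmetrization
identity for Hall--Littlewood polynomials of type $BC$, and two further identities
proved by interpolation. The second part checks the initial condition. It follows
chains of residues at the poles $w_iw_j=1$ for each signed permutation separately,
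and then invokes the full-space identity of \cite{TW08}.

\subsection{Main results}
Particles on $\{1,2,\dots\}$ jump to the right at rate $1$ and to the left at rate
$q$, subject to exclusion. Site $1$, when vacant, is filled at rate $\alpha$, and
no particle ever leaves. We give a new proof of the following result, which is
Theorem 1.1 of \cite{dGMRW25}.

\begin{thm}[Theorem \ref{thm:main} below]\label{thm:intro}
Let $q>0$, $q\ne1$ and $\alpha\ge0$. For configurations $y=(y_1>\dots>y_M)$ and
$x=(x_1>\dots>x_N)$ with $N\ge M\ge0$, and contours as in
Definition~\ref{defn:contours},
\begin{align*}
&\mathbb P_t(y\to x)=V_{N-M}\,\alpha^{N-M}\ee^{-\alpha t}
\oint_{\cC_1}\frac{\dd w_1}{2\pi\ii}\cdots\oint_{\cC_N}\frac{\dd w_N}{2\pi\ii}
\prod_{i<j}\frac{w_j-w_i}{qw_j-w_i}\,\frac{1-qw_iw_j}{1-w_iw_j}\\
&\ \times\prod_{i=1}^N\frac{1-qw_i^2}{w_i(q+\alpha-1-\alpha w_i)(1-qw_i)}
\Big(\frac{1-w_i}{1-qw_i}\Big)^{x_i-1}
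\exp\Big(\frac{(1-q)^2w_it}{(1-w_i)(1-qw_i)}\Big)\\
&\ \times\sum_{\sigma\in\mathcal B_N}\sigma\bigg(
\prod_{i<j}\frac{w_i-qw_j}{w_i-w_j}\,\frac{1-w_iw_j}{1-qw_iw_j}
\prod_{i=1}^M\frac{1-q-\alpha+\alpha w_i}{1-qw_i^2}\,\frac{(1-q)w_i}{1-w_i}
\Big(\frac{1-qw_i}{1-w_i}\Big)^{y_i-1}\bigg).
\end{align*}
Here $\mathcal B_N$ is the group of signed permutations, which acts by
$\sigma(f)=f(w_{\sigma(1)},\dots,w_{\sigma(N)})$ with $w_{-k}=1/(qw_k)$, and
\[
V_n=\frac{q^{\binom n2}(1-q)^n}{\prod_{i=1}^n(1-q^i)(1+q^{i-1})}.
\]
\end{thm}

The values $q=0,1$ are excluded only because the formula is undefined there. As in
\cite{dGMRW25}, the case $q=0$ is reached by a limit.

Our proof keeps the sum $\F_y$ intact for as long as possible. The function
$\F_y(w,1/w,w_3,\dots,w_N)$ has no pole at $w=1$, and as a result the contours can
be moved freely across the poles $w_iw_j=1$ (Proposition~\ref{prop:move}). We use
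this twice.
\begin{itemize}[leftmargin=2em]
\item We verify the \emph{forward} equation instead of the backward one. The
integrand depends on $x$ through a single product. The exclusion rule then comes
from exchanging two contours, and the boundary rule from one residue at $w_N=0$.
Neither the eigenfunction property of $\F_y$ nor the three identities behind it
are needed.
\item For the initial condition we displace the pole of $\F_y$ from $1$ to a nearby
point $a$ and shrink all contours to that point. Since $a^2\ne1$, the poles
$w_iw_j=1$ are left behind. Every term with a sign change, and every term with
$M<N$, then vanishes by Cauchy's theorem.
\end{itemize}
What remains is the identity of Tracy and Widom, for which Appendix~\ref{app:TW}
gives a short induction. The proof of Theorem~\ref{thm:intro} thus uses only
elementary complex analysis and the Kolmogorov equation. Section~\ref{sec:TASEP}
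recovers the Pfaffian formula for TASEP with empty initial data. We do not revisit
the further consequences of the theorem drawn in \cite{dGMRW25}.

Several ingredients have earlier sources. Splitting the forward equation into a
free equation and scattering conditions is the usual coordinate Bethe ansatz
\cite{Sch97,TW08,TW13,GGdGMW26}. Parts (i) and (ii) of Proposition~\ref{prop:F}
appear, for $a=1$, in \cite[Section 6.1]{dGMRW25}, and are proved again here. The
mechanism behind part (iii), in which the strict ordering of the particles cancels
a pole, is used term by term in \cite[Section 6.3]{dGMRW25}. It is applied to a
whole symmetric function, of type $A$, in \cite[Proposition 2.1]{GGdGMW26}; that
paper also advocates controlling contour deformations through such properties. The
parameter $a$ plays the role of a column parameter of the six-vertex model
\cite{GdGMW25}, and the cancellation \eqref{eq:pair} is familiar from the theory of
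Schur $Q$-functions.

\section{Half-space ASEP}

\subsection{Model outline}
A configuration is a finite sequence of integers $x_1>\dots>x_N\ge1$, with
$N\ge0$. Put $x_0=\infty$, $x_{N+1}=0$ and $\hat x=(x_1,\dots,x_{N-1})$, and let
$e_i$ be the $i$-th unit vector. The initial configuration $y=(y_1,\dots,y_M)$ is
fixed. The function $f_t(x)=\mathbb P_t(y\to x)$ solves the Kolmogorov forward
equation
\begin{equation}\label{eq:forward}
\begin{split}
\frac{\dd}{\dd t}f_t(x)={}&
\sum_{i:\,x_i-1>x_{i+1}}\big[f_t(x-e_i)-qf_t(x)\big]
+\sum_{i:\,x_i+1<x_{i-1}}\big[qf_t(x+e_i)-f_t(x)\big]\\
&-\alpha f_t(x)+\alpha\mathbf 1_{x_N=1}\big[f_t(x)+f_t(\hat x)\big]
\end{split}
\end{equation}
with $f_0(x)=\delta_{x,y}$. The equations for configurations with at most $N$
particles form a closed system, whose right-hand side is a bounded operator in the
supremum norm. By Gr\"onwall's inequality, this system has only one solution with
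the given initial value that is bounded in $x$, locally uniformly in $t$. The same
inequality shows that $\mathbb P_t(y\to x)$ is continuous in $q\ge0$.

\subsection{Integral formula for the transition probability}
Write $w^*=1/(qw)$ and $b(w)=1-q-\alpha+\alpha w$, and set
\[
\xi(w)=\frac{1-w}{1-qw},\qquad
\eps(w)=\frac{(1-q)^2w}{(1-w)(1-qw)},\qquad
s(u,v)=\frac{u-qv}{u-v}\,\frac{1-uv}{1-quv}.
\]
These functions satisfy
\begin{equation}\label{eq:basic}
\eps=\xi^{-1}+q\xi-1-q,\qquad \eps(w^*)=\eps(w),\qquad s(u,v^*)=s(u,v).
\end{equation}
For a parameter $a$ close to $1$ define
\[
\varphi^a_m(w)=\frac{(1-q)\,w\,b(w)}{1-qw^2}\,\frac{(a-qw)^{m-1}}{(a-w)^m},\qquad
\psi^a_m(w)=-\frac{a\,(1-qw^2)}{w\,b(w)}\,\frac{(a-w)^{m-1}}{(a-qw)^m}.
\]
With $S=\prod_{1\le i<j\le N}s(w_i,w_j)$, let
\begin{equation}\label{eq:F}
\F^a_y(w_1,\dots,w_N)=V_{N-M}\,\alpha^{N-M}\sum_{\sigma\in\mathcal B_N}
\sigma\Big(S\prod_{i=1}^M\varphi^a_{y_i}(w_i)\Big)
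\end{equation}
if $N\ge M$, and $\F_y^a=0$ if $N<M$. We omit the superscript when $a=1$. The
integrand in Theorem~\ref{thm:intro}, including its prefactor, is
\begin{equation}\label{eq:integrand}
\mathcal I_t(x;w)=\ee^{-\alpha t}\,\frac{\F_y(w_1,\dots,w_N)}{S}
\prod_{i=1}^N\psi_{x_i}(w_i)\,\ee^{t\eps(w_i)}.
\end{equation}
We abbreviate $[\dd w]=\prod_i\dd w_i/(2\pi\ii)$.

\begin{defn}\label{defn:contours}
The contours $\cC_1,\dots,\cC_N$ are positively oriented simple closed curves
around $1$ which have $0$, $q^{-1}$ and the zero of $b$ (if any) in their exterior.
For $i<j$, the curve $\cC_i$ lies inside $\cC_j$, the curve $q\cC_j$ lies outside
$\cC_i$, and the curve $\cC_j^{-1}$ does not meet $\cC_i$.
\end{defn}

\begin{remark}
The last condition only says that the contours avoid the poles $w_iw_j=1$, and it
is implicit in \cite[Definition 2.1]{dGMRW25}. That definition has one more
condition, which we do not need, and it prints the zero $(q+\alpha-1)/\alpha$ of
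$b$ with the opposite sign.
\end{remark}

\begin{thm}\label{thm:main}
Under the hypotheses of Theorem~\ref{thm:intro},
\[
\mathbb P_t(y\to x)=\oint_{\cC_1}\cdots\oint_{\cC_N}\mathcal I_t(x;w)\,[\dd w].
\]
\end{thm}

We shall work near $w=1$. Let $D=\{\ee^z:|z|<\rho\}$, and for $0<r<\rho$ let
$\Gamma_r=\{\ee^z:|z|=r\}$, positively oriented. These sets are invariant under
$w\mapsto1/w$. Fix $\rho<1$ so small that $b\ne0$ and $|\xi|\le1$ on $D$, and that
$D$ is disjoint from $D^*=q^{-1}D$. Thus $u\ne qv$ and $quv\ne1$ for $u,v\in D$.
For $N\ge0$ and any $x\in\mathbb Z^N$ put
\begin{equation}\label{eq:p}
p_t(x)=\oint_{\Gamma_{r_1}}\cdots\oint_{\Gamma_{r_N}}\mathcal I_t(x;w)\,[\dd w],
\qquad 0<r_1<\dots<r_N<\rho.
\end{equation}
By Proposition~\ref{prop:F}(i) below, $\F_y$ has poles only at $w_i=1$ and
$w_i=q^{-1}$, so $p_t(x)$ does not depend on the choice of increasing radii. The
theorem follows from two lemmas, which are proved in Section~\ref{sec:details}.

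\begin{lm}\label{lm:forward}
The function $p_t$ satisfies \eqref{eq:forward} at every configuration $x$.
\end{lm}

\begin{lm}\label{lm:initial}
For every configuration $x$ we have $p_0(x)=\delta_{x,y}$.
\end{lm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\psi_m=\psi_1\xi^{m-1}$ and $|\xi|\le1$ on $D$, the function $p_t$ is
bounded on configurations with at most $N$ particles, locally uniformly in $t$. The
two lemmas therefore give $p_t(x)=\mathbb P_t(y\to x)$.

It remains to compare the contours. Take the radii so small that every
$\Gamma_{r_i}$ lies inside $\cC_1$ and every $q^{-1}\Gamma_{r_i}$ lies outside
$\cC_N$. Shrink $\cC_j$ to $\Gamma_{r_j}$ for $j=1,\dots,N$ in turn. No fixed
singularity is crossed. For $i<j$, the pole $w_j=1/w_i$ is inside $\Gamma_{r_j}$
and the pole $w_j=w_i/q$ is outside $\cC_j$. For $k>j$, the pole $w_j=qw_k$ is
outside $\cC_j$, and so is the pole $w_j=1/w_k$. Indeed, otherwise all of
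$\cC_k^{-1}$ would lie inside $\cC_j$, hence inside $\cC_k$. Then $w\mapsto1/w$
would map the closed region bounded by $\cC_k$ onto a proper subset of itself,
which an involution cannot do.
\end{proof}

\section{Half-space TASEP Pfaffian formula}\label{sec:TASEP}

This section is not used in the rest of the paper. It recovers
\cite[Theorem 1.3]{dGMRW25}, along the same lines as that paper.

\begin{cor}
Let $q=0$ and let $N$ be even. Then
\[
\mathbb P_t(\emptyset\to x)=(-1)^{\binom N2}\ee^{-\alpha t}
\Pf\big[Q_{k,\ell}(x_{N-k+1},x_{N-\ell+1})\big]_{k,\ell=1}^N,
\]
where, on large positively oriented contours that avoid $u+v=1$,
\[
Q_{k,\ell}(m,n)=\alpha^2\oint\frac{\dd u}{2\pi\ii}\oint\frac{\dd v}{2\pi\ii}\,
\frac{v-u}{1-u-v}\,
\frac{u^{k-m}\ee^{t(u-1)}}{(u-\alpha)(u-1)^k}\,
\frac{v^{\ell-n}\ee^{t(v-1)}}{(v-\alpha)(v-1)^\ell}.
\]
\end{cor}

\begin{proof}
The function $\F^a_\emptyset$ does not depend on $a$, so it is entire by
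Proposition~\ref{prop:F}(i). It is invariant under $w_i\mapsto w_i^*$, hence
constant, and part (ii) gives $\F_\emptyset=\alpha^N$. Letting $q\to0$ in
\eqref{eq:p} on fixed small contours, the integrand becomes
\[
\ee^{-\alpha t}\prod_{i<j}\frac{w_i-w_j}{1-w_iw_j}\prod_{i=1}^Nh_i(w_i),\qquad
h_i(w)=-\frac{\alpha\,(1-w)^{x_i-1}\ee^{tw/(1-w)}}{w^{N-i+1}(1-\alpha+\alpha w)}.
\]
For even $N$, the product over $i<j$ equals $\Pf[(w_i-w_j)/(1-w_iw_j)]$
\cite{Ste90}. Integrating term by term gives $\ee^{-\alpha t}\Pf A$, where
$A_{i,j}$ is the double integral of $h_i(w_i)h_j(w_j)(w_i-w_j)/(1-w_iw_j)$. By
Proposition~\ref{prop:move} it does not matter which of the two contours is the
inner one. The substitution $w_i=1-1/u$, $w_j=1-1/v$ gives
$A_{i,j}=Q_{N-i+1,N-j+1}(x_i,x_j)$, and reversing the order of the indices produces
the sign.
\end{proof}

\section{Details of the proof}\label{sec:details}

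\subsection{Preliminary results}

\begin{prop}\label{prop:F}
Let $a\in D$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item The function $\F^a_y$ is holomorphic on $(\mathbb C\setminus\{a,a^*\})^N$.
\item $\F_y(w_1,\dots,w_{N-1},0)=\alpha\,\F_y(w_1,\dots,w_{N-1})$.
\item For $w_3,\dots,w_N\in D\setminus\{a\}$, the rational function
$f(w)=\F^a_y(w,1/w,w_3,\dots,w_N)$ has no pole in $D$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $N\ge M$. We use the values
\begin{equation}\label{eq:values}
s(u,0)=s(u,\infty)=1,\quad s(0,v)=q,\quad s(\infty,v)=q^{-1},\quad
\varphi^a_m(0)=\varphi^a_m(\infty)=0.
\end{equation}

(i) By \eqref{eq:values}, no summand of \eqref{eq:F} has a pole along $w_i=0$.
Apart from $w_i=a,a^*$, the summands have only simple poles, along $w_i=w_j$,
$w_i=w_j^*$ and $w_i=w_i^*$. Each of these hypersurfaces is fixed pointwise by an
involution in $\mathcal B_N$. It is cut out locally by a coordinate $z$ that the
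involution negates, namely $\log(w_i/w_j)$, $\log(qw_iw_j)$ or $\log(qw_i^2)$.
Since $\F_y^a$ is $\mathcal B_N$-invariant, $z\F^a_y$ is holomorphic and odd near a
generic point of the hypersurface. So it vanishes at $z=0$, and the pole is absent.

(ii) Put $w_N=0$ in a summand with $\sigma(\ell)=\pm N$. By \eqref{eq:values} the
summand vanishes if $\ell\le M$, which settles the case $N=M$. If $\ell>M$, it
becomes $q^{\pm(N-\ell)}$ times the summand in $N-1$ variables obtained by deleting
the entry $\sigma(\ell)$. Now sum over $\ell$ and the sign, and use
$\sum_{j=0}^{n-1}(q^j+q^{-j})=V_{n-1}/V_n$ with $n=N-M$.

(iii) By (i), the only possible poles in $D$ are $a^{\pm1}$. They are absent if and
only if $\oint_{\Gamma_r}w^kf(w)\,\dd w=0$ for all $k\ge0$, where $\Gamma_r$
encloses $a^{\pm1}$. This condition passes to limits, so we may assume that $a\ne1$
and that $w_3,\dots,w_N$ are generic. As $f(w)=f(1/w)$, it suffices to consider
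$w=a$.

A summand has the form $\prod_{i<j}s(u_i,u_j)\prod_{i\le M}\varphi^a_{y_i}(u_i)$,
where one argument $u_m$ is $w$ or $w^*$, another argument $u_\ell$ is $1/w$ or
$(1/w)^*=w/q$, and the rest do not involve $w$. Since $a\ne1/a$, every factor $s$
is regular at $w=a$. The only factor that can be singular there is
$\varphi^a_{y_m}(u_m)$, when $u_m=w$ and $m\le M$, and its pole has order at most
$y_m$. There are then three cases.
\begin{itemize}[leftmargin=2em]
\item If $u_\ell=1/w$, the summand is zero, because $s(w,1/w)=s(1/w,w)=0$.
\item If $u_\ell=w/q$ and $\ell>m$, the summand is zero, because $s(w,w/q)=0$.
\item If $u_\ell=w/q$ and $\ell<m$, the summand contains $\varphi^a_{y_\ell}(w/q)$,
and hence the factor $(a-w)^{y_\ell-1}$. This cancels the pole, because
$y_\ell>y_m$.\qedhere
\end{itemize}
\end{proof}

We now isolate the poles $w_iw_j=1$ by writing
\begin{equation}\label{eq:Delta}
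\frac1S=\Delta\cdot\prod_{i<j}\frac{1-qw_iw_j}{w_i-qw_j},\qquad
\Delta=\prod_{i<j}\frac{w_i-w_j}{1-w_iw_j}.
\end{equation}
The function $\Delta$ is antisymmetric, and the product multiplying it is
holomorphic on $D^N$. For $a\in D$, an \emph{$a$-system} is a tuple
$(\cK_1,\dots,\cK_N)$ of positively oriented simple closed contours in
$D\setminus\{a,1/a\}$, each enclosing $a$, such that
$\cK_i\cap\cK_j^{-1}=\emptyset$ for $i\ne j$. No nesting is required.

\begin{prop}\label{prop:move}
Let $a\in D$ and let $G$ be holomorphic on $(D\setminus\{a\})^N$. Suppose that for
all $i\ne j$, with the other variables fixed, $G|_{w_j=1/w_i}$ extends to a
holomorphic function of $w_i\in D$. Then
$\oint_{\cK_1}\cdots\oint_{\cK_N}\Delta G\,[\dd w]$ has the same value for all
$a$-systems.
\end{prop}

\begin{proof}
Any $a$-system can be changed into $(a\Gamma_{\delta_1},\dots,a\Gamma_{\delta_N})$,
for all sufficiently small distinct $\delta_i$, by replacing one contour at a time,
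and each intermediate tuple is an $a$-system. So it suffices to compare two systems
that differ only in the $j$-th contour, say $\cK_j$ and $\cK_j'$.

The cycle $\cK_j-\cK_j'$ has winding number zero about $a$, and a constant winding
number $n_i$ about the points of the connected set $\cK_i^{-1}$, $i\ne j$. The two
integrals thus differ by the integral of
$\sum_{i\ne j}n_i\Res_{w_j=1/w_i}\Delta G$ over the remaining variables. Since
\begin{equation}\label{eq:pair}
\frac{u-w}{1-uw}\cdot\frac{u-1/w}{1-u/w}=1,
\end{equation}
the factors of $\Delta$ that couple $w_i$ and $w_j$ to a third variable cancel in
this residue:
\[
\Res_{w_j=1/w_i}\Delta G=\pm(1-w_i^{-2})\,
\Delta\big((w_k)_{k\ne i,j}\big)\,G|_{w_j=1/w_i}.
\]
This is holomorphic in $w_i\in D$, so its integral over $\cK_i$ is zero.
\end{proof}

By Proposition~\ref{prop:F}(i),(iii) and symmetry, $\F_y^a$ satisfies the
hypothesis on $G$. For $a=1$ so does $\prod_i\ee^{t\eps(w_i)}$, because
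\[
\eps(w)+\eps(1/w)=\frac{(1-q)^2(1+q)\,w}{(1-qw)(q-w)}
\]
is holomorphic on $D$. The hypothesis also holds for functions holomorphic on
$D^N$, such as $\psi^a_m(w_i)$ with $m\ge1$, and it is preserved under products.

\subsection{Proof of the forward equation}

\begin{proof}[Proof of Lemma \ref{lm:forward}]
The relation $\psi_{m+1}=\xi\psi_m$ and the first identity in \eqref{eq:basic} give
the free equation
\[
\frac{\dd}{\dd t}p_t(x)=\sum_{i=1}^N\big[p_t(x-e_i)-qp_t(x)\big]
+\sum_{i=1}^N\big[qp_t(x+e_i)-p_t(x)\big]-\alpha p_t(x).
\]
Comparing it with \eqref{eq:forward}, we must show that for every configuration
$x$,
\begin{align}
p_t(x-e_i)+qp_t(x+e_{i+1})-(1+q)p_t(x)&=0
&&\text{if }i<N,\ x_i=x_{i+1}+1,\label{eq:bulk}\\
p_t(x-e_N)-(q+\alpha)p_t(x)&=\alpha\,p_t(\hat x)
&&\text{if }x_N=1.\label{eq:boundary}
\end{align}

\emph{Bulk condition.} Put $m=x_{i+1}\ge1$. The left-hand side of \eqref{eq:bulk}
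is the integral \eqref{eq:p} with $\psi_{x_i}(w_i)\psi_{x_{i+1}}(w_{i+1})$ replaced
by $\psi_m(w_i)\psi_m(w_{i+1})$ times
\[
1+q\xi(w_i)\xi(w_{i+1})-(1+q)\xi(w_i)
=\frac{(1-q)(w_i-qw_{i+1})}{(1-qw_i)(1-qw_{i+1})}.
\]
This cancels the denominator $w_i-qw_{i+1}$ in \eqref{eq:Delta}. The integrand is
therefore $\Delta G$, where $G$ is symmetric in $w_i,w_{i+1}$ and satisfies the
hypothesis of Proposition~\ref{prop:move} with $a=1$. Exchanging the contours of
$w_i$ and $w_{i+1}$ preserves the integral by that proposition, and changes its
sign by antisymmetry. Hence the integral is zero.

\emph{Boundary condition.} We have $\xi(w)^{-1}-q-\alpha=b(w)/(1-w)$, so
\[
\psi_0(w)-(q+\alpha)\psi_1(w)=-\frac{1-qw^2}{w(1-w)(1-qw)}
=-\frac{\eps'(w)}{\eps(w)}.
\]
Fix $w_1,\dots,w_{N-1}$ on their contours. On the left-hand side of
\eqref{eq:boundary}, the part of the integrand that involves $w=w_N$ is the
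differential
\[
\omega=-g(w)\,\frac{\dd\eps(w)}{\eps(w)},\qquad
g(w)=\frac{\ee^{t\eps(w)}\,\F_y(w_1,\dots,w_{N-1},w)}{\prod_{i<N}s(w_i,w)}.
\]
By \eqref{eq:basic} and the $\mathcal B_N$-invariance of $\F_y$, it is invariant
under $w\mapsto w^*$, so it has equal residues at $w$ and $w^*$. Its possible
singularities on the Riemann sphere are the points $1$ and $1/w_i$ $(i<N)$, which
lie inside $\Gamma_{r_N}$; their images, which lie in $D^*$; and the pair
$0,\infty$. The residues sum to zero, and therefore
\[
\frac1{2\pi\ii}\oint_{\Gamma_{r_N}}\omega=-\Res_{w=0}\omega=g(0)
=\alpha\,\F_y(w_1,\dots,w_{N-1}),
\]
by \eqref{eq:values} and Proposition~\ref{prop:F}(ii). The remaining $N-1$
integrations give $\alpha\,p_t(\hat x)$.
\end{proof}

\subsection{Proof of the initial condition}

\begin{proof}[Proof of Lemma \ref{lm:initial}]
The case $N<M$ is trivial, so let $N\ge M$. For $a$ inside $\Gamma_{r_1}$ put
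\[
J(a)=\oint_{\Gamma_{r_1}}\cdots\oint_{\Gamma_{r_N}}
\frac{\F^a_y}{S}\prod_{i=1}^N\psi^a_{x_i}(w_i)\,[\dd w].
\]
This is continuous in $a$, and $J(1)=p_0(x)$. It is thus enough to prove
$J(a)=\delta_{x,y}$ for $a\ne1$. By Proposition~\ref{prop:move} we may replace the
contours by $a\Gamma_{\delta_1},\dots,a\Gamma_{\delta_N}$, with distinct and
arbitrarily small $\delta_i$.

Only now do we expand the sum \eqref{eq:F}. Each ratio $\sigma(S)/S$ is holomorphic
near $(a,\dots,a)$: the simple poles of $\sigma(S)$ along $w_i=w_j$ are cancelled
by the zeros of $\Delta$, and $1-w_iw_j\ne0$ because $a^2\ne1$. The functions
$\psi^a_{x_k}(w_k)$ and $\varphi^a_{y_i}(w_k^*)$ are also holomorphic at $w_k=a$.
So the $w_k$-integral of the summand indexed by $\sigma$ vanishes unless
$\sigma(i)=+k$ for some $i\le M$. This can hold for every $k$ only if $M=N$ and
$\sigma$ belongs to the symmetric group $\mathfrak S_N$. In particular $J(a)=0$ if
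$M<N$.

If $M=N$ and $\sigma\in\mathfrak S_N$, the symmetric factors
$(1-w_iw_j)/(1-qw_iw_j)$ cancel from $\sigma(S)/S$. Moreover
\[
\psi^a_m(w)\,\varphi^a_n(w)\,\dd w=\xi(w/a)^{m-n-1}\,\dd\xi(w/a).
\]
The substitution $w_i\mapsto aw_i$ therefore turns $J(a)$ into the integral in
Proposition~\ref{prop:TW}, which equals $\delta_{x,y}$.
\end{proof}

\appendix

\section{The Tracy--Widom identity}\label{app:TW}

For strictly decreasing $x,y\in\mathbb Z^N$ define
\begin{gather*}
H_y=\sum_{\sigma\in\mathfrak S_N}\sigma\Big(\prod_{i<j}\frac{w_i-qw_j}{w_i-w_j}
\prod_{i=1}^N\xi(w_i)^{-y_i}\Big),\\
\Omega_{x,y}=H_y\prod_{i<j}\frac{w_i-w_j}{w_i-qw_j}
\prod_{i=1}^N\xi(w_i)^{x_i-1}\xi'(w_i).
\end{gather*}
The following identity is the initial condition for the formula of \cite{TW08}. The
proof in the erratum to that paper is also an induction on $N$, and other
treatments are in \cite{BCPS15,Lee18}. The argument below is short because it never
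expands the symmetric function in $N-1$ variables.

\begin{prop}\label{prop:TW}
For distinct $\delta_1,\dots,\delta_N\in(0,\rho)$,
\[
\oint_{\Gamma_{\delta_1}}\cdots\oint_{\Gamma_{\delta_N}}\Omega_{x,y}\,[\dd w]
=\delta_{x,y}.
\]
\end{prop}

\begin{proof}
Being symmetric, $H_y$ has no poles along $w_i=w_j$, as in
Proposition~\ref{prop:F}(i). Hence
\begin{equation}\label{eq:shape}
\Omega_{x,y}=\prod_{i<j}(w_i-w_j)\prod_i(1-w_i)^{x_i-y_1-1}
\times(\text{a function holomorphic on }D^N).
\end{equation}
We use induction on $N$, the case $N=0$ being trivial. Sorting the permutations by
$k=\sigma(1)$ gives
\[
\Omega_{x,y}=\sum_{k=1}^NR_k\,\Omega^{(k)},\qquad
R_k=(q-1)\,\frac{(1-qw_k)^{y_1-x_k-1}}{(1-w_k)^{y_1-x_k+1}}
\prod_{i<k}\frac{w_k-qw_i}{qw_k-w_i},
\]
where $\Omega^{(k)}$ is the function $\Omega$ in $N-1$ variables with $w_k$, $x_k$
and $y_1$ deleted. It has the form \eqref{eq:shape} with $y_2$ in place of $y_1$.
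Since $R_1=\xi(w_1)^{x_1-y_1-1}\xi'(w_1)$, the term $k=1$ integrates to
$\delta_{x,y}$ by the induction hypothesis. We show that each term with $k>1$
integrates to zero.

If $x_k\ge y_1$, then $x_1>y_2$. By \eqref{eq:shape} the term is holomorphic in
$w_1\in D$, and its integral vanishes.

If $x_k<y_1$, then $R_k$ is regular at $w_k=q^{-1}$ and is $O(w_k^{-2})$ at
infinity. Its $w_k$-integral is therefore minus the sum of its residues at
$w_k=w_i/q$, $i<k$. Up to a factor holomorphic on $D^{N-1}$, the $i$-th residue is
\[
(1-w_i)^{y_1-x_k-1}\prod_{\ell<k,\ \ell\ne i}\frac1{w_i-w_\ell}.
\]
Multiply it by $\Omega^{(k)}$. By \eqref{eq:shape} the denominators cancel, and the
exponent of $1-w_i$ becomes $(x_i-x_k-1)+(y_1-y_2-1)\ge0$. The product is
holomorphic in $w_i\in D$, so its integral vanishes too.
\end{proof}

\end{document}
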